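\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathbf S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\Net}{\mathcal N}
\newcommand{\Lop}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}

\title[The kinetic Aleksandrov exponent]{Convexification in velocity and the critical exponent of the kinetic Aleksandrov estimate}
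\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The kinetic Aleksandrov estimate bounds a subsolution of $\partial_tu+v\cdot\nabla_xu-\tr(AD_v^2u)=f$ by the $L^p$ norm of $f$. Loher, Mooney and Mouhot conjectured that, for uniformly elliptic measurable $A(t,x,v)$ in velocity dimension $n$, the exponent $p=4n$ works for every ellipticity ratio. We disprove this conjecture in every dimension. The estimate fails even at the homogeneous dimension $p=4n+2$, and an exponent valid for all ratios must be at least $5n-3\log_2n-3$. In high dimensions, $4n$ also fails for coefficients independent of time. The examples are built by iterating a partial convexification.
\end{abstract}

\subjclass[2020]{35B50, 35H10, 35Q84, 49J45}
\keywords{Kinetic equations, Aleksandrov estimate, convex envelope, rough coefficients}

\maketitle

\section{Introduction}

For elliptic and parabolic equations in nondivergence form, the Aleksandrov maximum principle holds with an exponent that depends only on the dimension. This paper studies how large such an exponent must be for kinetic equations. We show that it exceeds the conjectured value in every dimension, by an amount that grows at least linearly with the dimension.

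\subsection{Background and motivation}

Let $n\geq1$ and $\Q=(-1,0)\times B_1\times B_1\subset\R\times\R^n\times\R^n$. Consider
\[
\Lop_Au=\partial_tu+v\cdot\nabla_xu-\tr\big(A(t,x,v)D_v^2u\big),
\]
where $A$ is measurable, symmetric and satisfies
\begin{equation}\label{ell}
\Lambda^{-1}I\leq A\leq\Lambda I.
\end{equation}
The kinetic Aleksandrov estimate is the inequality
\begin{equation}\label{abp}
\sup_{\Q}u\leq\sup_{\partial_k\Q}u_++C(n,\Lambda,p)\,\|(\Lop_Au)_+\|_{L^p(\Q)},
\end{equation}
where $\partial_k\Q$ consists of the initial face, the face $|v|=1$ and the incoming part of the face $|x|=1$. Without the variable $x$, this is Krylov's estimate \cite{Kr}, which holds with $p=n+1$ for every $\Lambda$.

An estimate like \eqref{abp} was the missing step towards a kinetic Krylov--Safonov theorem, a problem recorded in \cite{Si}. Partial results on that problem were obtained in \cite{AT,Zhu}. The estimate itself was recently established by Hao and Zhang \cite{HZ} and in the note \cite{LMMNSZ}, which presents a proof found by the AI system Astra. In both works the exponent $p$ tends to infinity with $\Lambda$.

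It is therefore natural to ask which exponents work for all $\Lambda$. Loher, Mooney and Mouhot \cite{LMM} answered this for two classes of coefficients. The threshold is $2n+1$ when $A=A(t,v)$, and it is $4$ when $n=1$ and $A=A(x,v)$. For general coefficients, stationary homogeneous examples exclude every $p<4n$; see \cite{LMM,LMMNSZ}. This is the best lower bound we know of in the literature. It parallels the examples of Danielli, Garofalo and Nhieu \cite{DGN}, which exclude exponents below the homogeneous dimension in groups of Heisenberg type. Part (c) of the conjecture on the critical exponent in \cite[Section 1.5]{LMM} asserts that the bound $4n$ is optimal:

\medskip
\noindent\textbf{Conjecture} (Loher--Mooney--Mouhot). \emph{For $A=A(t,x,v)$, the estimate \eqref{abp} holds for every $p>p_c$, where $p_c\in[2n+1,4n)$ depends on the ellipticity ratio and tends to $4n$ as the ratio tends to infinity.}
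\medskip

Our use of iteration has a precedent in the work of Liu and Zhou \cite{LZ} on the horizontal convex envelope in the Heisenberg group. There a function can be convexified only along horizontal planes. One such step does not produce the envelope, because the planes do not fit together, and the envelope is reached by iteration. Extending \cite{ALL}, they also show that convexification preserves supersolutions of concave equations, provided that it is performed on the side of the group that commutes with the equation.

Kinetic equations have a similar structure; for $n=1$ the underlying group is in fact the Heisenberg group. Convexification is available only in $v$. However, free transport tilts the velocity planes, so that convexifying in $v$ at one time acts on the position at a later time. We combine this effect with iteration.

\subsection{Main results}

Call $p\geq1$ \emph{admissible} if for every $\Lambda\geq1$ there is $C$ such that
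\[
\max_{\Q} u\leq C\|(\Lop_Au)_+\|_{L^p(\Q)}
\]
for all $u\in C_c^\infty(\Q)$ and all smooth $A$ satisfying \eqref{ell}. This is weaker than \eqref{abp}, and it does not involve the boundary. Let $p_*(n)\in[1,\infty]$ be the infimum of the admissible exponents. The conjecture implies $p_*(n)\leq4n$.

\begin{thm}[Failure at the homogeneous dimension]\label{thm main}
For every $n\geq1$ we have $p_*(n)>4n+2$. In particular, there is $\Lambda=\Lambda(n)$ with the following property. For every $\vep>0$ there are a smooth $A$ satisfying \eqref{ell} and $u\in C_c^\infty(\Q)$ such that
\[
\max_\Q u=1,\qquad \|(\Lop_Au)_+\|_{L^{4n+2}(\Q)}<\vep.
\]
\end{thm}

Thus the conjecture is false in every dimension. Neither can it be repaired by replacing $4n$, the homogeneous dimension of $(x,v)$, by $4n+2$, that of $(t,x,v)$. The next result rules out any bounded correction.

\begin{thm}[Growth with the dimension]\label{thm growth}
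For every $n\geq1$ we have $p_*(n)\geq5n-3\log_2n-3$.
\end{thm}

Dependence on time is not the cause of the failure. Define $p_*^{\rm aut}(n)$ in the same way as $p_*(n)$, using only coefficients $A=A(x,v)$. By \cite{LMM}, the threshold for this class is $4=4n$ when $n=1$.

\begin{cor}[Coefficients independent of time]\label{cor aut}
For $n\geq2$ we have $p_*^{\rm aut}(n)\geq5n-3\log_2(n-1)-8$. In particular, $p_*^{\rm aut}(n)>4n$ for $n\geq21$.
\end{cor}

These are lower bounds only, and we do not determine $p_*(n)$. They also apply to any version of \eqref{abp} in which the source is weighted by a power of $\det A$, since such a weight is bounded above and below under \eqref{ell}.

Let us outline the proof. Write $Y=\partial_t+v\cdot\nabla_x$. We first form an envelope of the $p$-th power of the extremal operator, as a function of $(Yu,D_v^2u)$, and show that it is stable under iteration. If the envelope vanishes, we obtain counterexamples. If it is positive for all $\Lambda$, a limiting argument gives two exponents $\alpha+\beta=p$ for which the integrand
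\[
(Yu)^\alpha\,\lambda_{\max}(D_v^2u)^\beta\,\one_{\{Yu>0,\ D_v^2u>0\}}
\]
satisfies Jensen's inequality along periodic perturbations. It then suffices to violate this inequality for each pair $(\alpha,\beta)$, by any margin.

We use three kinds of perturbations. Moving cones give $\beta\geq3n$. A convexification in velocity followed by free transport gives $\alpha\geq n+1$, and in fact forces $\alpha$ to be close to $2n$ or larger when $\beta$ is near $3n$ and $n$ is large. For $n=1$ we use waves with an Airy profile. Their second variation leaves only $\alpha=\beta=3$ on the line $\alpha+\beta=6$, and a resonance of three waves excludes that pair.

The iteration lemma is a kinetic form of Dacorogna's relaxation argument \cite{Da}. The use of iterated oscillations and homogeneous envelopes to disprove estimates is familiar from \cite{CFM,AFS,KK}. Our cones are a variant, with a different scaling, of the stationary examples mentioned above, and the coverings in high dimension are those of Rogers \cite{Ro}.

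Section \ref{sec:prep} fixes notation and introduces the test functions. Section \ref{sec:env} treats the envelope and the reduction to two exponents. The first two perturbations are constructed in Section \ref{sec:examples}. Section \ref{sec:proofs} contains the proofs of the main results.

\section{Preparations}\label{sec:prep}

\subsection{Preliminaries on the kinetic group}

For $z=(t,x,v)$ and $z_0=(t_0,x_0,v_0)$, set
\[
z_0\circ z=(t_0+t,\ x_0+x+tv_0,\ v_0+v),\qquad \delta_rz=(r^2t,r^3x,rv).
\]
This defines a group with automorphisms $\delta_r$. Left translations preserve Lebesgue measure and commute with $Y$ and $\nabla_v$. Let $\Sym^n$ be the space of symmetric $n\times n$ matrices, and write
\[
\DD u=(Yu,D_v^2u)\in\R\times\Sym^n,\qquad \ee=(1,I).
\]
We order $\R\times\Sym^n$ componentwise, and $(a,N)>0$ means that $a>0$ and $N$ is positive definite. The largest eigenvalue of $N$ is denoted by $\lambda(N)$, and $\omega_n$ is the volume of the unit ball in $\R^n$.

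We call a nonempty set \emph{regular} if it is open and bounded and its boundary has measure zero. A \emph{copy} of a set $\Omega$ is a set $z_0\circ\delta_r\Omega$. If $\varphi\in C_c^\infty(\Omega)$, the function $z_0\circ\delta_rz\mapsto r^2\varphi(z)$ is supported in this copy, and its image under $\DD$ has the same normalized distribution as $\DD\varphi$.

\begin{lem}[Packing of copies]\label{lem pack}
Let $\Omega$ and $U$ be regular, and let $\vep>0$. There are finitely many disjoint copies $z_j\circ\delta_{r_j}\Omega\subset U$ with $r_j<\vep$ that cover $U$ up to a set of measure less than $\vep$.
\end{lem}
\begin{proof}
For fixed $r$, the tiles
\[
(r^2i,r^3j,rk)\circ\delta_r(0,1)^{1+2n},\qquad i\in\Z,\ j,k\in\Z^n,
\]
are disjoint and cover $\R^{1+2n}$ up to a null set. Those meeting $U$ have diameter $O(r)$. Each tile contains the closure of a copy of $\Omega$ that fills a fixed fraction $c>0$ of it. For small $r$ we can therefore fill a fraction $c/2$ of $U$. Remove the closures of these copies and repeat in the remaining regular set.
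\end{proof}

\subsection{Test functions}

The variable $y=x-tv$ is constant along $Y$. In the coordinates $(t,y,v)$, the field $Y$ becomes $\partial_t$ and $\nabla_v$ becomes $\nabla_v-t\nabla_y$.

\begin{defi}[Test functions]\label{def test}
A \emph{profile} on $[t_0,t_1]$ is a Lipschitz function $\phi(t,y,v)$ on $[t_0,t_1]\times\R^{2n}$ that is periodic in $(y,v)$ with respect to a lattice of $\R^{2n}$, and semiconcave in $(y,v)$ uniformly in $t$. The associated \emph{test function} is
\[
u(t,x,v)=\tfrac12|v|^2+\phi(t,x-tv,v).
\]
Its \emph{duration} and \emph{gain} are
\[
T=t_1-t_0,\qquad\gamma=\min\phi(t_1,\cdot)-\max\phi(t_0,\cdot).
\]
\end{defi}

For a test function, $Yu=\partial_t\phi$ is bounded and $D_v^2u$ is a measure bounded above by $CI$. We use $\DD u$ to denote the absolutely continuous part, so that $\DD u\leq C\ee$ almost everywhere. Brackets $\la\,\cdot\,\ra$ denote the average over $[t_0,t_1]$ and a period cell in $(y,v)$.

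For $\alpha,\beta\geq0$, let
\[
\Psi_{\alpha,\beta}(a,N)=\begin{cases}a^\alpha\lambda(N)^\beta&\text{if }(a,N)>0,\\0&\text{otherwise.}\end{cases}
\]

\begin{defi}[The set of exponents]
Let $\E$ be the set of $(\alpha,\beta)\in[0,\infty)^2$ such that
\begin{equation}\label{jensen}
(\gamma/T)^\alpha\leq\la\Psi_{\alpha,\beta}(\DD u)\ra
\end{equation}
for every test function $u$ with $\gamma>0$. Set $p_0(n)=\inf\{\alpha+\beta:(\alpha,\beta)\in\E\}$.
\end{defi}

\begin{rmk}\label{rmk E}
By dominated convergence, $\E$ is closed. Hence the infimum is attained when it is finite. By H\"older's inequality, $(\alpha,\beta)\in\E$ implies $(c\alpha,c\beta)\in\E$ for $c\geq1$.
\end{rmk}

\section{Definition and properties of the envelope}\label{sec:env}

Fix $p\geq1$. It is convenient to reverse time and work with $Yu+\tr(AD_v^2u)$. Put
\[
F_\Lambda(a,N)=\Big(a+\min_{\Lambda^{-1}I\leq A\leq\Lambda I}\tr(AN)\Big)_+^p.
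\]
This function is continuous, nondecreasing and positively homogeneous of degree $p$. The minimum equals $\Lambda^{-1}\tr N_+-\Lambda\tr N_-$. Consequently,
\begin{equation}\label{vanish}
F_\Lambda(\zeta)=0\ \text{ for all large $\Lambda$, unless $\zeta\geq0$.}
\end{equation}

\subsection{Iterated convexification}

For a nonnegative, locally bounded Borel function $F$ on $\R\times\Sym^n$, define
\[
S[F](\zeta)=\inf\Big\{\frac1{|\Omega|}\int_\Omega F(\zeta+\DD\varphi):\ \Omega\text{ regular},\ \varphi\in C_c^\infty(\Omega)\Big\}.
\]
By Lemma \ref{lem pack}, the infimum does not change if we fix $\Omega$ and require $\|\varphi\|_\infty$ to be smaller than a given positive number. Set $\Gamma_\Lambda=S[F_\Lambda]$. Then $0\leq\Gamma_\Lambda\leq F_\Lambda$, and $\Gamma_\Lambda$ is nondecreasing and $p$-homogeneous. It is upper semicontinuous, being an infimum of continuous functions.

\begin{lem}[Stability under iteration]\label{lem iter}
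We have $S[\Gamma_\Lambda]=\Gamma_\Lambda$.
\end{lem}
\begin{proof}
Only $\Gamma_\Lambda\leq S[\Gamma_\Lambda]$ needs proof. Let $\varphi\in C_c^\infty(\Omega)$ and $\delta>0$. A fine grid cuts $\Omega$, up to a null set, into finitely many regular sets $U_j$ for which there are constants $\zeta_j$ with
\[
\zeta+\DD\varphi\leq\zeta_j\leq\zeta+\DD\varphi+\delta\ee\quad\text{in }U_j.
\]
Choose $\varphi_j\in C_c^\infty(U_j)$ with $\int_{U_j}F_\Lambda(\zeta_j+\DD\varphi_j)\leq|U_j|(\Gamma_\Lambda(\zeta_j)+\delta)$. Testing with $\varphi+\sum_j\varphi_j$ and using monotonicity, we get
\[
|\Omega|\,\Gamma_\Lambda(\zeta)\leq\sum_j\int_{U_j}F_\Lambda(\zeta_j+\DD\varphi_j)\leq\int_\Omega\big(\Gamma_\Lambda(\zeta+\DD\varphi+\delta\ee)+\delta\big).
\]
Let $\delta\to0$ and use upper semicontinuity.
\end{proof}

\begin{lem}[Counterexamples from a vanishing envelope]\label{lem counter}
Suppose that $\Gamma_\Lambda(\ee)=0$. For every $\vep>0$ there are a smooth $A$ satisfying \eqref{ell} and $u\in C_c^\infty(\Q)$ with
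\begin{equation}\label{bad}
\max u\geq1,\qquad|u|\leq3,\qquad\|(\Lop_Au)_+\|_{L^p(\Q)}<\vep.
\end{equation}
\end{lem}
\begin{proof}
Let $\Q'=(0,1)\times B_1\times B_1$. Fix $w\in C_c^\infty(\Q')$ with $-2\leq w\leq0$ and $\min w=-2$, and fix $K$ with $\DD w\leq K\ee$. Given $\delta>0$, choose $\varphi\in C_c^\infty(\Q')$ with $|\varphi|\leq1/K$ and $\int_{\Q'}F_\Lambda(\ee+\DD\varphi)<\delta$. Then $U=w+K\varphi$ satisfies
\[
\min U\leq-1,\qquad|U|\leq3,\qquad\int_{\Q'}F_\Lambda(\DD U)\leq K^p\delta.
\]
The set of matrices satisfying \eqref{ell} is convex. A partition of unity therefore gives a smooth field $A'$ in this set with
\[
\big(YU+\tr(A'D_v^2U)\big)_+\leq F_\Lambda(\DD U)^{1/p}+\delta.
\]
Put $u(t,x,v)=-U(-t,-x,v)$ and $A(t,x,v)=A'(-t,-x,v)$. Then $\Lop_Au$ equals $YU+\tr(A'D_v^2U)$ evaluated at $(-t,-x,v)$. Taking $\delta$ small gives \eqref{bad}.
\end{proof}

To pass from smooth perturbations to profiles, we average over left translations, which commute with $\DD$.

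\begin{lem}[Periodic perturbations]\label{lem periodic}
Let $\phi$ be a profile that vanishes at $t=t_0$ and $t=t_1$, regarded as a function of $(t,x,v)$. Then $\Gamma_\Lambda(\zeta)\leq\la\Gamma_\Lambda(\zeta+\DD\phi)\ra$ for every $\zeta$.
\end{lem}
\begin{proof}
Choose smooth cutoffs $0\leq\eta_L(y,v)\leq1$ with compact support in $(-L,L)^{2n}$, equal to $1$ on $(1-L,L-1)^{2n}$, and with first and second derivatives bounded uniformly in $L$. Extend $\eta_L\phi$ by zero for $t\notin[t_0,t_1]$. This function is Lipschitz with compact support, and $\DD(\eta_L\phi)\leq C\ee$ as a measure, with $C$ independent of $L$. In particular, the measure is bounded above by its absolutely continuous part $h\in L^1$.

Let $\rho_\vep$ be a standard mollifier and set
\[
\varphi_\vep(z)=\int(\eta_L\phi)(z'\circ z)\rho_\vep(z')\,dz',\qquad h_\vep(z)=\int h(z'\circ z)\rho_\vep(z')\,dz'.
\]
Then $\varphi_\vep$ is smooth, $\DD\varphi_\vep\leq h_\vep\leq C\ee$, and $h_\vep\to h$ almost everywhere along a sequence. Let
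\[
\Omega=\{t_0-\delta<t<t_1+\delta,\ (y,v)\in(-L,L)^{2n}\}.
\]
Lemma \ref{lem iter}, upper semicontinuity and the reverse Fatou lemma give $|\Omega|\Gamma_\Lambda(\zeta)\leq\int_\Omega\Gamma_\Lambda(\zeta+h)$. The integrand is bounded uniformly in $L$, and $h=\DD\phi$ for $t_0<t<t_1$ and $(y,v)\in(1-L,L-1)^{2n}$. Let $\delta\to0$ and then $L\to\infty$.
\end{proof}

\subsection{Reduction to two exponents}

\begin{thm}[Reduction to power functions]\label{thm reduce}
If $\Gamma_\Lambda(\ee)>0$ for every $\Lambda$, then $(\alpha,p-\alpha)\in\E$ for some $\alpha\in[0,p]$. Consequently, for $1\leq p<p_0(n)$ there is $\Lambda$ for which the conclusion of Lemma \ref{lem counter} holds, and $p_*(n)\geq p_0(n)$.
\end{thm}
\begin{proof}
\emph{Step 1: the limit $\Lambda\to\infty$.} For $a,\lambda>0$, put $G_\Lambda(a,\lambda)=\Gamma_\Lambda(a,\lambda I)/\Gamma_\Lambda(\ee)$. These functions are nondecreasing and $p$-homogeneous, with $G_\Lambda(1,1)=1$. Hence $\log G_\Lambda$ is Lipschitz in $(\log a,\log\lambda)$, uniformly in $\Lambda$. Along a sequence $\Lambda\to\infty$ they converge locally uniformly to a function $G$ with the same properties. We claim that
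\begin{equation}\label{limit}
G(\gamma/T,1)\leq\la G\big(Yu,\lambda(D_v^2u)\big)\one_{\{\DD u>0\}}\ra
\end{equation}
for every test function with $\gamma>0$.

Suppose first that the profile $\phi$ is constant at each of the two end times. Subtract an affine function of $t$ and apply Lemma \ref{lem periodic} with $\zeta=(\gamma/T,I)-\delta\ee$, for small $\delta>0$. This gives
\[
G_\Lambda(\gamma/T-\delta,1-\delta)\leq\la\Gamma_\Lambda(\DD u-\delta\ee)/\Gamma_\Lambda(\ee)\ra.
\]
The integrand is bounded uniformly in $\Lambda$, because $\DD u\leq C\ee$. At a point where $\DD u\geq\delta\ee$, it is at most $G_\Lambda(Yu,\lambda(D_v^2u))$. At any other point it vanishes for large $\Lambda$, by \eqref{vanish}. Letting $\Lambda\to\infty$ and then $\delta\to0$ proves \eqref{limit}.

A general profile can be extended to $[t_0-\vep,t_1+\vep]$, affinely in $t$ on the two added intervals, with
\[
\phi(t_0-\vep,\cdot)=\max\phi(t_0,\cdot),\qquad\phi(t_1+\vep,\cdot)=\min\phi(t_1,\cdot).
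\]
The gain is unchanged. On the added intervals $Yu\leq0$, so the integrand in \eqref{limit} vanishes there. Letting $\vep\to0$ proves the claim.

\emph{Step 2: selection of $\alpha$.} The function $\ell(r)=\log G(e^r,1)$ is nondecreasing and $p$-Lipschitz. Let $r_\vep$ maximize $\ell(r)-\vep r^2$, and put $\alpha_\vep=2\vep r_\vep$. Then
\[
\ell(r_\vep+r)-\ell(r_\vep)\leq\alpha_\vep r+\vep r^2\qquad(r\in\R).
\]
Taking $r$ small, of either sign, shows that $0\leq\alpha_\vep\leq p$. Along a sequence $\vep\to0$ we have $\alpha_\vep\to\alpha$. Homogeneity and monotonicity give
\begin{equation}\label{touch}
\frac{G(e^{r_\vep}a,\lambda)}{G(e^{r_\vep},1)}\leq\min\Big\{a^{\alpha_\vep}\lambda^{p-\alpha_\vep}e^{\vep\log^2(a/\lambda)},\ \max(a,\lambda)^p\Big\}.
\end{equation}

If $u$ is a test function and $c>0$, then so is $u(ct,cx,v)$. It has the same gain and duration $T/c$, and $\DD u$ is replaced by $(cYu,D_v^2u)$. Apply \eqref{limit} to this function with $c=e^{r_\vep}T/\gamma$. By \eqref{touch} with $a=(T/\gamma)Yu$ and dominated convergence,
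\[
1\leq(T/\gamma)^\alpha\la\Psi_{\alpha,p-\alpha}(\DD u)\ra.
\]
This is \eqref{jensen}.
\end{proof}

\section{Convexification in velocity}\label{sec:examples}

The integrand $\Psi_{\alpha,\beta}(\DD u)$ vanishes where $D_v^2u$ is not positive definite. In such a region $u$ may change in time at any speed without contributing to \eqref{jensen}. Both constructions below use this freedom.

We also use the following standard fact. If $u$ is locally the minimum of finitely many $C^{1,1}$ functions, then it is locally semiconcave, and $\DD u$ agrees almost everywhere with the image under $\DD$ of a function attaining the minimum.

\subsection{Moving cones}

\begin{prop}[Lower bound for $\beta$]\label{prop beta}
If $(\alpha,\beta)\in\E$, then $\beta\geq3n$.
\end{prop}
\begin{proof}
Let $H(w)=|w|$ for $|w|\geq1/2$, and $H(w)=|w|^2+1/4$ otherwise. This function is $C^{1,1}$ and satisfies
\[
H(w)\geq|w|,\qquad|\nabla H|\leq1,\qquad|H(w)-w\cdot\nabla H(w)|\leq1/4.
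\]
For $0<\delta<1$, define
\[
\varrho(x)=(|x|^2+\delta^4)^{1/4},\qquad\xi(x)=-\frac{x}{\varrho},\qquad\Phi(x,v)=\varrho H\Big(\frac{v-\xi}{\varrho}\Big)+24\varrho.
\]
Thus $\Phi(x,\cdot)$ is a cone with a rounded tip at the velocity $\xi(x)$, which points towards $x=0$. We have
\[
|\xi|\leq\varrho,\qquad\nabla\varrho=\frac x{2\varrho^3},\qquad|\nabla\varrho|\leq\frac1{2\varrho},\qquad\|D\xi\|\leq\frac3{2\varrho}.
\]

Where $|v-\xi|>\varrho/2$, the matrix $D_v^2\Phi$ has a zero eigenvalue. Where $|v-\xi|<\varrho/2$, we have $D_v^2\Phi=(2/\varrho)I$ and $|v|\leq3\varrho/2$. With $s=|x|/\varrho^2$, it follows that in the latter region
\[
v\cdot\nabla_x\Phi\leq\frac{3\varrho}2\Big(\frac1{8\varrho}+\frac3{2\varrho}\Big)+24\,v\cdot\nabla\varrho\leq3+24\Big(\frac s4-\frac{s^2}2\Big).
\]
The right side is always at most $4$. It is at most $-1$ when $|x|\geq2\delta^2$, since then $s^2\geq4/5$. Therefore, up to a null set, $\DD(t+\Phi)>0$ is possible only when $|x|<2\delta^2$ and $|v|\leq C\delta$, and there
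\begin{equation}\label{core}
Y(t+\Phi)\leq5,\qquad D_v^2\Phi\leq(2/\delta)I.
\end{equation}
This set has measure at most $C\delta^{3n}$ in $(x,v)$.

We now arrange these cones periodically. Note that $\Phi\geq|v|+|x|^{1/2}$, and that $\Phi\leq C_n$ on $[-1/2,1/2]^{2n}$ for a constant $C_n$ independent of $\delta$. Let $R=C_n+1$ and define
\begin{gather*}
\phi=R^2t+\min\Big\{R^2\Phi(x-tk-j,v-k)-\tfrac12|v-k|^2:\ j,k\in\Z^n,\ |v-k|\leq R\Big\}.
\end{gather*}
Choosing $k$ nearest to $v$ and $j$ nearest to $x-tk$ shows that the minimum lies in $[-R^2/2,R^2C_n]$. A term with $R-1/4\leq|v-k|\leq R$ exceeds $R^2C_n$, and so does a term with $|x-tk-j|$ large. Hence $\phi$ is locally the minimum of finitely many $C^{1,1}$ functions. Since $x-tk-j=y-j+t(v-k)$, it is $\Z^{2n}$-periodic in $(y,v)$. It is thus a profile on $[0,R]$, with gain at least $R^2/2$.

The function $\frac12|v|^2-\frac12|v-k|^2$ is affine in $v$ and is annihilated by $\DD$. So $\DD u$ is almost everywhere a left translate of $R^2\DD(t+\Phi)$, with one translate for each period cell. By \eqref{core}, the inequality \eqref{jensen} gives $(R/2)^\alpha\leq C\delta^{3n-\beta}$, with $C$ independent of $\delta$. Let $\delta\to0$.
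\end{proof}

\subsection{Convexification followed by free transport}

A \emph{net} is a set $\Net\subset\R^n$ that is a finite union of translates of a lattice and satisfies
\[
d(y):=\operatorname{dist}(y,\Net)\leq1\quad\text{for all }y.
\]
If $\Net$ has $\nu$ points per unit volume, its \emph{covering density} is $\Theta=\nu\omega_n$. For $\alpha\geq0$ we write
\[
m=\alpha+\frac n2,\qquad c_{n,\alpha}=\frac n2\int_0^1(1-s)^\alpha s^{\frac n2-1}\,ds=(m+1)\int_0^1(1-s)^\alpha s^{\frac n2}\,ds.
\]

\begin{lem}[The focusing inequality]\label{lem focus}
Let $(\alpha,\beta)\in\E$, $\sigma>0$ and $0<\theta<\tau$, and let $\Net$ be a net. Let $k\geq0$ be a $C^1$ function on $[\theta,\tau]$ with $k'<0$. Let $b>0$ be continuous on $[\theta,\tau]$, with $J=\int_\theta^\tau b\,dt>1/(2\sigma^2)$. Then
\begin{equation}\label{focus}
(\sigma+\tau)^{1-\alpha}\Big(J-\frac1{2\sigma^2}\Big)^\alpha\leq\Theta\,c_{n,\alpha}\int_\theta^\tau(1+t^2k)^\beta\,b^m\Big(\frac2{|k'|}\Big)^{n/2}dt.
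\end{equation}
\end{lem}
\begin{proof}
We use a profile that depends only on $(t,y)$. For such a profile,
\[
Yu=\partial_t\phi,\qquad D_v^2u=I+t^2D_y^2\phi.
\]
Put $K=k(\theta)>0$ and fix $\vep>0$. Let $\mu(t)$ be affine, with $\mu(-\sigma-\vep)=\sigma^{-2}$ and $\mu(-\sigma)=\sigma^{-2}+K/2$. Define
\[
\phi(t,y)=\begin{cases}
\min\Big\{\dfrac K2d^2,\ \mu(t)d-\dfrac{d^2}{2\sigma^2}\Big\},&-\sigma-\vep\leq t\leq-\sigma,\\[8pt]
\dfrac K2d^2,&-\sigma\leq t\leq\theta,\\[6pt]
\displaystyle\int_\theta^tb+\frac{k(t)}2d^2,&\theta\leq t\leq\tau.
\end{cases}
\]
Since $d\leq1$, the formulas agree at $t=-\sigma$, and $\phi$ is Lipschitz. The function $d^2$ is semiconcave, and $d$ is semiconcave away from $\Net$. In the first line, the second entry is a concave nondecreasing function of $d\in[0,1]$, and it does not attain the minimum for small $d>0$. Hence $\phi$ is a profile. We have $\phi(-\sigma-\vep,\cdot)\leq1/(2\sigma^2)$ and $\phi(\tau,\cdot)\geq J$, so the gain is at least $J-1/(2\sigma^2)$.

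Almost every $y$ has a neighborhood in which $d=|y-y_0|$ for a single $y_0\in\Net$. For $t<\theta$ there are two possibilities almost everywhere. Either $\phi=Kd^2/2$, and then $Yu=0$. Or $\phi$ is given by the second entry in the first line, and then $D_v^2u$ has the eigenvalue $1-t^2/\sigma^2\leq0$ in the direction $y-y_0$. In both cases $\Psi_{\alpha,\beta}(\DD u)=0$.

For $\theta<t<\tau$, we have almost everywhere
\[
Yu=b-\tfrac12|k'|d^2,\qquad D_v^2u=(1+t^2k)I.
\]
Bounding the integral over each Voronoi cell by the integral over $\R^n$, we find that the mean in $y$ of $\Psi_{\alpha,\beta}(\DD u)$ is at most
\[
\nu(1+t^2k)^\beta\int_{|y|^2<2b/|k'|}\big(b-\tfrac12|k'||y|^2\big)^\alpha dy=\Theta\,c_{n,\alpha}(1+t^2k)^\beta b^m\Big(\frac2{|k'|}\Big)^{n/2}.
\]
Insert this in \eqref{jensen}, with $T=\sigma+\tau+\vep$, and let $\vep\to0$.
\end{proof}

\begin{rmk}
The construction is best read backwards in time. Narrow wells in position are created just after $t=0$. Free transport turns them into wells in velocity at time $-\sigma$. There $u$ is partially convexified in $v$, along segments issuing from the wells. This step costs nothing in \eqref{jensen}, and it passes the depth of the wells to every point, up to the loss $1/(2\sigma^2)$.
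\end{rmk}

\begin{prop}[Lower bounds for $\alpha$]\label{prop alpha}
Let $(\alpha,\beta)\in\E$. Then $\alpha\geq n+1$. Moreover, let $\sigma,\tau>0$, and let $k\geq0$ be a $C^1$ function on $(0,\tau]$ with $k'<0$. Set
\[
W=\Big(|k'|^{n/2}(1+t^2k)^{-\beta}\Big)^{1/(m-1)}.
\]
Then, for every net,
\begin{equation}\label{key}
\sigma^n(\sigma+\tau)^{1-\alpha}\Big(\int_0^\tau W\,dt\Big)^{m-1}\leq\Theta\,C_{n,\alpha},\qquad C_{n,\alpha}:=\frac{c_{n,\alpha}\,m^m}{\alpha^\alpha(n/2)^{n/2}}.
\end{equation}
The constant satisfies $C_{n,\alpha}\leq m+1$, and $C_{2,\alpha}\leq e$.
\end{prop}
\begin{proof}
In \eqref{focus} take $\sigma=1$, $\tau=2\theta$, $k=t^{-2}$ and $b=1/\theta$. As $\theta\to0$, the left side stays bounded below and the right side is $O(\theta^{n+1-\alpha})$. Thus $\alpha\geq n+1$, and in particular $m>1$.

For \eqref{key}, put $\rho=1/(2\sigma^2)$ and choose
\[
J=\frac{2m\rho}n,\qquad b=\frac{JW}{\int_\theta^\tau W}.
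\]
The integral in \eqref{focus} equals $2^{n/2}J^m(\int_\theta^\tau W)^{1-m}$. We also have $2^{n/2}=\sigma^{-n}\rho^{-n/2}$ and
\[
\frac{(J-\rho)^\alpha\rho^{n/2}}{J^m}=\frac{\alpha^\alpha(n/2)^{n/2}}{m^m}.
\]
Letting $\theta\to0$ gives \eqref{key}. The last quotient is the maximum of $(1-s)^\alpha s^{n/2}$ on $[0,1]$, so the second formula for $c_{n,\alpha}$ gives $C_{n,\alpha}\leq m+1$. Finally, $c_{2,\alpha}=1/(\alpha+1)$, and hence $C_{2,\alpha}=(1+1/\alpha)^\alpha$.
\end{proof}

\section{Lower bounds for the critical exponent}\label{sec:proofs}

By Theorem \ref{thm reduce}, it suffices to bound $p_0(n)$ from below. By Remark \ref{rmk E} and Proposition \ref{prop beta}, Theorem \ref{thm main} follows once we show that $\E$ does not meet the line $\alpha+\beta=4n+2$.

\subsection{Dimensions two and higher}

\begin{proof}[Proof of Theorem \ref{thm main} for $n\geq2$]
Suppose that $(\alpha,\beta)\in\E$ and $\alpha+\beta=4n+2$. By Propositions \ref{prop beta} and \ref{prop alpha},
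\[
\alpha=n+1+\delta,\qquad\beta=3n+1-\delta,\qquad0\leq\delta\leq1.
\]
Write $M=m-1=3n/2+\delta$. We use \eqref{key} with the cubic net $(2/\sqrt n)\Z^n$ and $k=1/(5t^2)$. Then
\[
W=\big((2/5)^{n/2}(5/6)^\beta\big)^{1/M}\,t^{-1+\delta/M}.
\]
If $\delta=0$, the integral of $W$ diverges, a contradiction. If $\delta>0$, take $\sigma=n$ and $\tau=\delta$ to get
\begin{equation}\label{numeric}
L(\delta):=\Big(\frac25\Big)^{n/2}\Big(\frac56\Big)^{3n+1-\delta}\Big(\frac M\delta\Big)^M\frac{n^n\delta^\delta}{(n+\delta)^{n+\delta}}\leq\Theta\,C_{n,\alpha}.
\end{equation}
Since
\[
(\log L)'(\delta)=\log\frac65+\log\frac M{n+\delta}-\frac{3n}{2\delta}\leq\log\frac95-3<0,
\]
we have $L(\delta)\geq L(1)$.

For $n=2$, $\Theta=\pi/2$, and
\[
L(1)=\frac25\Big(\frac56\Big)^6\,4^4\,\frac4{27}>5>\frac{\pi e}2\geq\Theta\,C_{2,\alpha}.
\]
For $n\geq3$ we use $(2/5)^{1/2}(5/6)^3>0.366$ and $n^n/(n+1)^{n+1}\geq1/(e(n+1))$. They give
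\[
L(1)\geq0.366^n\Big(\frac{3n}2+1\Big)^{3n/2}\,\frac{3n/2+1}{e(n+1)}\geq\frac12\big(0.366\cdot5.5^{3/2}\big)^n\geq\frac12\,4.7^n.
\]
On the other hand, Stirling's inequality gives
\[
\Theta=\omega_n\Big(\frac{\sqrt n}2\Big)^n\leq\frac{(\pi e/2)^{n/2}}{\sqrt{\pi n}}\leq\frac{2.1^n}3,
\]
and $C_{n,\alpha}\leq3(n+2)/2$. Since $(4.7/2.1)^n>2^n\geq n+2$, this contradicts \eqref{numeric}.
\end{proof}

\subsection{High dimensions}

The cubic net has exponentially large covering density. Rogers \cite{Ro} showed that much thinner coverings exist. We include his argument in the form needed here.

\begin{lem}[Thin coverings]\label{lem rogers}
For $n\geq2$ there is a net with $\Theta\leq e(n\log n+2)$.
\end{lem}
\begin{proof}
Let $V=4^n$ be the volume of the torus $\R^n/4\Z^n$. Choose $\lceil(V/\omega_n)n\log n\rceil$ independent uniform points in it. The expected volume not covered by the unit balls around them is at most $Vn^{-n}$. Fix a choice for which this bound holds.

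Among the points at distance at least $1+1/n$ from the chosen ones, take a maximal $(2/n)$-separated set. The open balls of radius $1/n$ around its elements are disjoint and uncovered, so it has at most $V/\omega_n$ elements. The two sets together have at most $(V/\omega_n)(n\log n+2)$ points and covering radius at most $1+1/n$. Lift them to $\R^n$ and rescale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm growth}]
We show that $p_0(n)\geq5n-3\log_2n-3$. For $n=1$ this follows from Proposition \ref{prop beta}. Let $n\geq2$, and let $(\alpha,\beta)\in\E$ with $\alpha+\beta=5n+1-r$ and $r>0$. Write
\[
\alpha=2n+1-s,\qquad\beta=3n+s-r.
\]
Propositions \ref{prop beta} and \ref{prop alpha} give $r\leq s\leq n$. Note that $m-1=5n/2-s$.

In \eqref{key} take $\sigma=\tau=1$ and $k=(t^{-2}-1)/4$. Then
\[
\chi:=1+t^2k=\frac{5-t^2}4,\qquad W^{m-1}=W_0^{5n/2}\chi^{r-s},\qquad W_0:=2^{-1/5}t^{-3/5}\chi^{-6/5}.
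\]
Since $(t^{2/5}\chi^{-1/5})'=\frac12t^{-3/5}\chi^{-6/5}$, we have $\int_0^1W_0=2^{4/5}$. Thus $w=2^{-4/5}W_0$ is a probability density on $(0,1)$. Jensen's inequality gives
\begin{align*}
(m-1)\log\int_0^1W&\geq(m-1)\int_0^1w\log\frac Ww\\
&=2n\log2+s\int_0^1w\log w-(s-r)\int_0^1w\log\chi\\
&\geq2n\log2-(s-r)\log\frac54.
\end{align*}
Here we used $\int_0^1w\log w\geq0$ and $\chi\leq5/4$. As $2^{1-\alpha}=2^{s-2n}$, the left side of \eqref{key} is at least $2^s(4/5)^{s-r}\geq2^r$. With the net of Lemma \ref{lem rogers},
\[
2^r\leq e(n\log n+2)\Big(\frac{5n}2+2\Big)\leq16n^3.
\]
Hence $r\leq3\log_2n+4$.
\end{proof}

\subsection{Dimension one}

Let $n=1$. We need a particular profile in time. Let $\Ai$ be the Airy function, and set
\[
g(t)=\Ai(4^{-1/3}t^2),\qquad f=tg+\frac{g'}t,\qquad q=t^2f=t^3g+tg'.
\]
These are Schwartz functions, $g$ is even, and $f(0)\neq0$ because $\Ai'(0)\neq0$. Airy's equation reads $(g'/t)'=t^3g$. It follows that
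\begin{equation}\label{airy}
f'=g+q,\qquad g'(t)=f(0)t+O(t^2),\qquad q'(t)=2f(0)t+O(t^2).
\end{equation}
Put $\mu_j=\int_\R t^jg^2\,dt$. Parity and integration by parts give
\begin{equation}\label{moments}
\begin{aligned}
&\int g^2=\mu_0,&&\int gq=-\frac{\mu_0}2,&&\int q^2=\frac{3\mu_0}2,\\
&\int tg^2=0,&&\int tgq=\mu_4,&&\int tq^2=-5\mu_4.
\end{aligned}
\end{equation}
For the third identity, multiply $(g'/t)'=t^3g$ by $t^3g$ to obtain
\[
\int q^2=\int\big(t^6g^2+t^2(g')^2\big)=-3\int tgg'.
\]

Let $\psi$ be a finite sum of terms $f_j(t)\cos(\kappa_jy+\eta_jv)$, periodic in $(y,v)$, with Schwartz functions $f_j$. If $(\alpha,\beta)\in\E$, then for small $|\vep|$
\begin{equation}\label{waves}
\int_\R\big[(1+\vep Y\psi)^\alpha(1+\vep\partial_v^2\psi)^\beta-1\big]_{\rm av}\,dt\geq0,
\end{equation}
where $[\,\cdot\,]_{\rm av}$ is the mean in $(y,v)$. Indeed, for compactly supported $f_j$ this is \eqref{jensen} for the profile $t+\vep\psi$, which has $\gamma=T$. The general case follows by cutting off in $t$ and using dominated convergence. Recall that $\partial_v$ is taken at fixed $x$, so that $\partial_v^2$ multiplies $\cos(\kappa y+\eta v)$ by $-(\eta-\kappa t)^2$.

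\begin{lem}[Second variation]\label{lem second}
If $n=1$, $(\alpha,\beta)\in\E$ and $\alpha+\beta=6$, then $\alpha=\beta=3$.
\end{lem}
\begin{proof}
Take $\psi=f(ct)\cos y$ with $c>0$. Then
\[
Y\psi=c(g+q)(ct)\cos y,\qquad\partial_v^2\psi=-c^{-2}q(ct)\cos y.
\]
By \eqref{moments}, $\int(g+q)^2=\int q^2=\frac32\mu_0$ and $\int(g+q)q=\mu_0$. The term of order $\vep$ in \eqref{waves} vanishes. The term of order $\vep^2$ gives
\[
\alpha(\alpha-1)c^3+\beta(\beta-1)c^{-3}\geq\frac43\alpha\beta.
\]
We know that $\alpha\geq2$ and $\beta\geq3$. Minimizing over $c$ yields $(\alpha-1)(\beta-1)\geq\frac49\alpha\beta$. When $\alpha+\beta=6$, this means $\alpha\beta\geq9$.
\end{proof}

\begin{lem}[Third variation]\label{lem third}
If $n=1$, then $(3,3)\notin\E$.
\end{lem}
\begin{proof}
For small $h>0$ and $\rho>0$, consider the frequencies
\begin{gather*}
(\kappa_1,\eta_1)=\Big(1+\frac{h^3}2,-\frac{h\rho}2\Big),\qquad(\kappa_2,\eta_2)=\Big(-1+\frac{h^3}2,-\frac{h\rho}2\Big),\\
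(\kappa_3,\eta_3)=(-h^3,h\rho).
\end{gather*}
They are pairwise linearly independent and their sum is zero. Put
\[
s_j=|\kappa_j|^{2/3}\Big(t-\frac{\eta_j}{\kappa_j}\Big),\qquad\vartheta_j=\kappa_jy+\eta_jv,\qquad\psi=\sum_{j=1}^3|\kappa_j|^{-2/3}f(s_j)\cos\vartheta_j.
\]
The function $\psi$ is periodic in $(y,v)$. Writing $g_j=g(s_j)$ and $q_j=q(s_j)$, we have
\[
Y\psi=\mathsf g+\mathsf q,\qquad\partial_v^2\psi=-\mathsf q,\qquad\text{where }\ \mathsf g=\sum_jg_j\cos\vartheta_j,\quad\mathsf q=\sum_jq_j\cos\vartheta_j.
\]
Expanding,
\begin{align*}
&(1+\vep(\mathsf g+\mathsf q))^3(1-\vep\mathsf q)^3-1\\
&\qquad=3\vep\mathsf g+3\vep^2(\mathsf g^2-\mathsf g\mathsf q-\mathsf q^2)+\vep^3(\mathsf g^3-6\mathsf g^2\mathsf q-6\mathsf g\mathsf q^2)+O(\vep^4).
\end{align*}
The first term has mean zero. The second integrates to zero, because the cosines are orthogonal and $\int(g^2-gq-q^2)=0$ by \eqref{moments}. Among the products of three cosines, only $\cos\vartheta_1\cos\vartheta_2\cos\vartheta_3$ has nonzero mean, namely $1/4$. Hence the left side of \eqref{waves} equals $\frac32\vep^3\mathcal T+O(\vep^4)$, where
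\[
\mathcal T=\int_\R\big(g_3K_g(s_1,s_2)+q_3K_q(s_1,s_2)\big)\,dt
\]
and
\begin{align*}
K_g(s_1,s_2)&=g_1g_2-2g_1q_2-2q_1g_2-2q_1q_2,\\
K_q(s_1,s_2)&=-2g_1g_2-2g_1q_2-2q_1g_2.
\end{align*}
Since $\vep$ may have either sign, it suffices to find $h$ and $\rho$ with $\mathcal T\neq0$.

We have $s_3=\rho+h^2t$ and $s_{1,2}=t\pm h\rho/2+O(h^3(1+|t|))$. The kernels $K_g$ and $K_q$ are symmetric Schwartz functions of $(s_1,s_2)$. By symmetry, the term linear in $h\rho$ in their Taylor expansion about $(t,t)$ vanishes. So for $K=K_g$ and $K=K_q$,
\[
K(s_1,s_2)=K(t,t)+O\big((h^2\rho^2+h^3)(1+|t|)^{-4}\big).
\]
By \eqref{moments},
\begin{gather*}
\int K_g(t,t)\,dt=\int K_q(t,t)\,dt=0,\\
\int tK_g(t,t)\,dt=6\mu_4,\qquad\int tK_q(t,t)\,dt=-4\mu_4.
\end{gather*}
Expanding $g_3$ and $q_3$ about $\rho$ and using \eqref{airy}, we obtain
\begin{align*}
\mathcal T&=h^2\mu_4\big(6g'(\rho)-4q'(\rho)\big)+O(h^2\rho^2+h^3)\\
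&=-2\mu_4f(0)\,h^2\rho+O(h^2\rho^2+h^3).
\end{align*}
This is nonzero if we choose first $\rho$ and then $h$ sufficiently small.
\end{proof}

Lemmas \ref{lem second} and \ref{lem third} show that $\E$ does not meet the line $\alpha+\beta=6$ when $n=1$. This completes the proof of Theorem \ref{thm main}.

\subsection{Coefficients independent of time}

Away from $v_n=0$, the position $x_n$ can serve as time. This change of variables is also used in \cite{LMM}.

\begin{proof}[Proof of Corollary \ref{cor aut}]
In view of the bound on $p_0$ obtained in the proof of Theorem \ref{thm growth}, it suffices to show that $p_*^{\rm aut}(n)\geq p_0(n-1)$. Let $1\leq p<p_0(n-1)$, and let $\Lambda$ be given by Theorem \ref{thm reduce} in dimension $n-1$. Fix $r>0$ small.

Rescale the examples \eqref{bad} by $\delta_r$ and translate them in time, taking $\vep$ small in terms of $r$. We obtain smooth coefficients $A'(s,x',w)$ satisfying \eqref{ell} and a smooth function $U(s,x',w)$ supported in
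\[
\{-\tfrac12-r^2<s<-\tfrac12,\ |x'|<r^3,\ |w|<r\},
\]
such that
\[
\max U\geq1,\qquad|U|\leq3,\qquad\|(\Lop_{A'}U)_+\|_{L^p}\leq r.
\]
Choose $\eta\in C_c^\infty((-1,0))$ and $\chi\in C_c^\infty((1/4,1/2))$ with values in $[0,1]$ and $\eta(-1/2)=\chi(1/3)=1$. Writing $x=(x',x_n)$ and $v=(v',v_n)$, set
\begin{gather*}
u=\eta(t)\chi(v_n)\,v_n\,U\Big(x_n,x',\frac{v'}{v_n}\Big),\\
A(x,v)=v_n^3\begin{pmatrix}A'(x_n,x',v'/v_n)&0\\0&0\end{pmatrix}+v\otimes v.
\end{gather*}
Then $u\in C_c^\infty(\Q)$ and $\max u\geq1/3$. On the set where $1/5\leq v_n\leq1$ and $|v'|\leq1$, the matrix $A$ is uniformly elliptic, with constants depending only on $\Lambda$. Interpolating with $I$ by a cutoff in $v$, we extend it smoothly to all of $\R^{2n}$ without changing it on the support of $u$.

The term $\tr((v\otimes v)D_v^2u)$ is the second derivative of $u$ along the ray through $v$, on which $v'/v_n$ is constant. Therefore
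\[
\Lop_Au=\eta\chi v_n^2\,\Lop_{A'}U+\big(\eta'\chi-\eta(v_n^2\chi''+2v_n\chi')\big)v_nU.
\]
The last term is bounded independently of $r$ and is supported in a set of measure $O(r^{4n-2})$. Hence $\|(\Lop_Au)_+\|_{L^p(\Q)}\to0$ as $r\to0$, and $p$ is not admissible for coefficients independent of time.

Finally, $n>8+3\log_2(n-1)$ holds for all $n\geq21$.
\end{proof}

\end{document}
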